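\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prop}[lma]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{pbmintro}[thmintro]{Problem}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\SU}{\mathrm{SU}}

\title{Invariant traces and pure infiniteness of crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider outer actions of arbitrary countable groups on simple, unital, exact, tracial C$^*$-algebras with finite radius of comparison, or just $\omega$-comparison. We show that the reduced crossed product is purely infinite precisely when there is no invariant trace. This covers tracially amenable actions of all nonamenable groups. For amenable actions, the corona factorization property suffices. Regularity cannot be dispensed with: we construct an amenable, outer action of $F_2$ on a simple, unital, nuclear, stably finite C$^*$-algebra whose crossed product has a nonzero finite projection. For amenable, outer actions of free groups, we show that the obstruction in this example is the only one.
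\end{abstract}

\maketitle

\section{Introduction}

An invariant trace for an action $\alpha\colon G\to\Aut(A)$ extends to the reduced crossed product, and so prevents it from being purely infinite. Amenable actions of nonamenable groups have no invariant traces, and it is natural to expect their crossed products to be purely infinite whenever they are simple. For actions on compact spaces, this was proved for a large class of groups in \cite{GGKN}. It has recently been proved for all nonamenable groups when the space is zero-dimensional \cite{ET,LMW}.

The case of a simple, unital algebra $A$ was taken up by Gardella, Geffen, Kranz, Naryshkin and Vaccaro. They showed in \cite[Corollary~3.15]{GGKNV} that the crossed product of an outer action is purely infinite if
\begin{itemize}
\item $G$ has weak paradoxical towers, as is the case when it contains $F_2$;
\item $\alpha$ is tracially amenable;
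\item $QT(A)=T(A)\neq\emptyset$, $A$ has strict comparison, and all ranks are realized in $A$.
\end{itemize}
Suzuki \cite{Suz} has since found amenable actions of free groups on simple, unital AF-algebras. Gardella \cite{Gar} obtained pure infiniteness for all nonamenable groups, provided that $\alpha$ is amenable and $A$ is nuclear and $\mathcal Z$-stable. For comparison results in the presence of invariant traces, see \cite{GGNV,ELNW}.

Our first result removes the conditions on the group and on ranks. It also weakens strict comparison, and replaces tracial amenability by a necessary condition. Throughout the paper, groups are countable and discrete.

\begin{thmintro}\label{thmA}
Let $A$ be a simple, separable, unital C$^*$-algebra with $\omega$-comparison and $QT(A)=T(A)\neq\emptyset$, and let $\alpha$ be an outer action of any group $G$ on $A$. Then $A\rtimes_rG$ is purely infinite if and only if $A$ has no invariant trace. In particular, it is purely infinite if $G$ is nonamenable and $\alpha$ is tracially amenable.
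\end{thmintro}

The property of $\omega$-comparison comes from \cite{OPR}. It holds whenever the radius of comparison is finite, and hence for many algebras without strict comparison. The equality $QT(A)=T(A)$ is automatic for exact algebras \cite{Haa}.

The proof has two ingredients. For every action, $C(T(A))$ maps equivariantly into the tracial central sequence algebra (Proposition~\ref{prop:central}). If there is no invariant trace, then a \emph{fixed} number of copies of $T(A)$ can be cut up and translated so as to cover $T(A)$ arbitrarily many times (Lemma~\ref{lma:paradox}). Since the cutting functions are central, the same decomposition can be applied to any positive element of $A$, however small.

For amenable actions this can be carried out in norm, and still less regularity is needed. Consider the following condition:
\begin{equation}\tag{$*$}\label{star}
\text{for every nonzero $b\in A_+$ there is a finite $F\subseteq G$ with } 1\precsim\bigoplus_{g\in F}\alpha_g(b) \text{ in } A.
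\end{equation}
It is necessary for pure infiniteness of $A\rtimes_rG$, by Lemma~\ref{lma:necessary}.

\begin{thmintro}\label{thmB}
Let $\alpha$ be an amenable, outer action of a nonamenable group $G$ on a simple, separable, unital C$^*$-algebra $A$.
\begin{enumerate}
\item If $A$ has the corona factorization property, then $A\rtimes_rG$ is purely infinite.
\item If $G$ is free, or more generally has a topologically free extreme boundary, then $A\rtimes_rG$ is purely infinite if and only if \eqref{star} holds.
\end{enumerate}
\end{thmintro}

One would like to have no hypothesis on $A$ at all. This turns out to be impossible, even for nuclear, stably finite algebras and amenable actions of $F_2$.

\begin{thmintro}\label{thmC}
There is an amenable, outer action of $F_2$ on a simple, separable, unital inductive limit $A$ of subhomogeneous C$^*$-algebras for which \eqref{star} fails. The crossed product $A\rtimes_rF_2$ is simple and nuclear, has no tracial state, and contains a nonzero finite projection. In particular, it is not purely infinite.
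\end{thmintro}

Thus $\mathcal Z$-stability cannot simply be deleted from \cite[Theorem~C]{GGKNV} or from the pure infiniteness result of \cite{Gar}. The obstruction is an Euler class, as in Villadsen's work \cite{Vil} and in R{\o}rdam's simple C$^*$-algebra with a finite and an infinite projection \cite{Ror}. We obtain simplicity by freezing parameters on sparse regions, in the spirit of \cite{GK,FSZ}. Amenability comes from an interpolation along the tree that is similar to the one in \cite{Suz}.

We leave the following open.

\begin{pbmintro}
Does the corona factorization property suffice in Theorem~\ref{thmA}? For which other groups does part~(2) of Theorem~\ref{thmB} hold?
\end{pbmintro}

\section{Commutative algebras of central sequences}\label{sec:central}

In this section, $\alpha\colon G\to\Aut(A)$ is an action on a separable, unital C$^*$-algebra. Equip $C_c(G,A)$ with the inner product $\langle\xi,\eta\rangle=\sum_g\xi(g)^*\eta(g)$, with the associated norm, and with the action $\widetilde\alpha_g(\xi)(t)=\alpha_g(\xi(g^{-1}t))$. By \cite[Theorem~3.2]{OS}, $\alpha$ is \emph{amenable} if and only if there are $\xi_l\in C_c(G,A)$ with $\|\xi_l\|\leq1$ and
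\begin{equation}\label{eq:qap}
\|\langle\xi_l,\xi_l\rangle-1\|\to0,\qquad \|a\xi_l-\xi_la\|\to0,\qquad \|\widetilde\alpha_g(\xi_l)-\xi_l\|\to0
\end{equation}
for all $a\in A$ and $g\in G$. For $\tau\in T(A)$, put $\|a\|_{2,\tau}=\tau(a^*a)^{1/2}$, and put $\|a\|_{2,u}=\sup_\tau\|a\|_{2,\tau}$. \emph{Tracial amenability} is the weaker requirement that \eqref{eq:qap} hold for $\|\cdot\|_{2,u}$. We only need one fact about it: a tracially amenable action of a nonamenable group has no invariant trace \cite[Lemma~2.9]{GGKNV}.

Fix a free ultrafilter $\omega$ on $\N$. We write $\|\cdot\|_\bullet$ for either the norm or, when $T(A)\neq\emptyset$, the seminorm $\|\cdot\|_{2,u}$. Let $A_\bullet$ be the quotient of $\ell^\infty(\N,A)$ by the sequences with $\lim_{l\to\omega}\|a_l\|_\bullet=0$. Thus $A_\bullet$ is the norm ultrapower $A_\omega$ or the tracial ultrapower $A^\omega$. It carries the induced action, and $A_\bullet\cap A'$ denotes the commutant of the constant sequences.

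The next lemma is an instance of the familiar fact that averages of many commuting copies of observables almost commute.

\begin{lma}\label{lma:average}
Let $\gamma$ be an action of $G$ on a separable, unital C$^*$-algebra $C$ with state space $S(C)$. Let $\Phi_l\colon C\to A$ be completely positive contractions with
\[\|\Phi_l(1)-1\|_\bullet\to0,\qquad\|[\Phi_l(c),a]\|_\bullet\to0,\qquad\|\alpha_g(\Phi_l(c))-\Phi_l(\gamma_g(c))\|_\bullet\to0\]
for all $c\in C$, $a\in A$ and $g\in G$. Then there is an equivariant, unital homomorphism $C(S(C))\to A_\bullet\cap A'$. If also $\|\Phi_l([c,c'])\|_\bullet\to0$ for all $c,c'\in C$, then $S(C)$ can be replaced by $T(C)$.
\end{lma}

\begin{proof}
Let $F_1\subseteq F_2\subseteq\cdots$ be finite sets whose union is dense in the unit ball of $C$. Given $k$, choose $k\leq l_1<\dots<l_k$ inductively so that
\[\|[\Phi_{l_j}(c),\Phi_{l_i}(c')]\|_\bullet<\tfrac1k\qquad(i<j,\ c,c'\in F_k).\]
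The maps $\Psi_k=\frac1k\sum_j\Phi_{l_j}$ inherit the asymptotic properties of the $\Phi_l$. For $c,c'\in F_k$, expand $[\Psi_k(c),\Psi_k(c')]$ into $k^2$ terms. The diagonal terms contribute at most $2/k$ to $\|\cdot\|_\bullet$, and the others at most $1/k$.

Hence $(\Psi_k)_k$ induces an equivariant, unital, positive map $\Psi\colon C\to A_\bullet\cap A'$ with commutative range. This range generates an invariant subalgebra $C(X)$. The map $X\to S(C)$, $x\mapsto\mathrm{ev}_x\circ\Psi$, is continuous and equivariant, and under the extra assumption it takes values in $T(C)$. Pulling back functions along it gives the homomorphism.
\end{proof}

For tracially amenable actions, a commutative invariant subalgebra of a tracial relative commutant is also constructed in \cite{Gar}. Part~(1) below holds for every action. Its proof combines Dixmier averaging with a convexity argument, as in \cite{Oza} and in the proof of \cite[Theorem~2.5]{GGKNV}.

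\begin{prop}\label{prop:central}
\begin{enumerate}
\item If $T(A)\neq\emptyset$, then there is an equivariant, unital homomorphism $C(T(A))\to A^\omega\cap A'$.
\item If $\alpha$ is amenable and $Y$ is a nonempty, compact, metrizable $G$-space, then there is an equivariant, unital homomorphism $C(\Prob(Y))\to A_\omega\cap A'$.
\end{enumerate}
\end{prop}

\begin{proof}
(1). Let $\mathcal C$ be the convex hull of the inner automorphisms of $A$. Fix finite sets $F\subseteq A$ and $K\subseteq G$. For $\Phi\in\mathcal C$ and $\tau\in T(A)$, put
\begin{align*}
\Delta(\Phi)(\tau)={}&\sum_{a,b\in F}\big(\|[\Phi(a),b]\|_{2,\tau}^2+\|\Phi([a,b])\|_{2,\tau}^2\big)\\
&+\sum_{a\in F,\,g\in K}\|\alpha_g(\Phi(a))-\Phi(\alpha_g(a))\|_{2,\tau}^2.
\end{align*}
This is convex in $\Phi$, and continuous and affine in $\tau$. By Lemma~\ref{lma:average} and separability, it suffices to show that $\inf_\Phi\sup_\tau\Delta(\Phi)(\tau)=0$.

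Let $M$ be the finite part of $A^{**}$, with center-valued trace $\mathrm{ctr}$. The action extends to $M$ and commutes with $\mathrm{ctr}$. Applying Dixmier's theorem to one element after another, we can approximate $\mathrm{ctr}$ in norm on any finite set by a convex combination of inner automorphisms of $M$. The unitaries of $A$ have strong$^*$-dense image in the unitary group of $M$. So there is a net $(\Phi_\nu)$ in $\mathcal C$ with $\|\Phi_\nu(a)-\mathrm{ctr}(a)\|_{2,\tau}\to0$ for all $a\in A$ and $\tau\in T(A)$. Since $\mathrm{ctr}$ is central, tracial and equivariant, it follows that $\Delta(\Phi_\nu)(\tau)\to0$ for each $\tau$.

Suppose that $\sup_\tau\Delta(\Phi)(\tau)\geq\ep>0$ for all $\Phi\in\mathcal C$. The continuous functions on $T(A)$ that dominate some $\Delta(\Phi)$ form a convex set, which is disjoint from the open convex set $\{f: f<\ep\}$. The Hahn--Banach theorem gives a probability measure $\mu$ with $\int\Delta(\Phi)\,d\mu\geq\ep$ for all $\Phi$. The barycenter $\tau$ of $\mu$ then satisfies $\Delta(\Phi)(\tau)\geq\ep$ for all $\Phi$, a contradiction.

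(2). Fix $y\in Y$ and $\xi_l$ as in \eqref{eq:qap}. For $f\in C(Y)$, let $T_f$ be the operator of multiplication by $t\mapsto f(ty)$ on $C_c(G,A)$, and set $\Phi_l(f)=\langle\xi_l,T_f\xi_l\rangle$. These maps are completely positive, contractive and asymptotically unital. Moreover,
\begin{align*}
\|[\Phi_l(f),a]\|&\leq\|f\|\big(\|a\xi_l-\xi_la\|+\|a^*\xi_l-\xi_la^*\|\big),\\
\alpha_g(\Phi_l(f))&=\langle\widetilde\alpha_g(\xi_l),T_{gf}\,\widetilde\alpha_g(\xi_l)\rangle.
\end{align*}
So Lemma~\ref{lma:average} applies to $C=C(Y)$.
\end{proof}

\section{Purely infinite crossed products}\label{sec:PI}

\subsection{Comparing the unit with small elements}

We write $\precsim$ for Cuntz subequivalence, $a^{\oplus m}$ for the direct sum of $m$ copies of $a$, and $d_\tau(a)=\lim_k\tau(a^{1/k})$. Let $A$ be simple and unital. Call a sequence $(z_k)$ in $M_\infty(A)_+$ \emph{dominating} if $1\precsim z_1\oplus\dots\oplus z_N$ for some $N$. We use $\omega$-comparison and the corona factorization property only through the following special cases of their Cuntz semigroup descriptions in \cite{OPR}.
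\begin{itemize}
\item If $A$ has \emph{$\omega$-comparison}, then $(z_k)$ is dominating whenever $d_\tau(z_k)\geq2$ for all $k$ and all $\tau\in QT(A)$.
\item If $A$ has the \emph{corona factorization property}, then $(z_k)$ is dominating whenever there is $m$ with $1\precsim z_k^{\oplus m}$ for all $k$.
\end{itemize}
The first conclusion is immediate if $A$ has finite radius of comparison. It implies the second, by grouping the terms into blocks of length $2m$.

Given an action $\alpha$, let $\precsim_G$ be the smallest preorder on $M_\infty(A)_+$ that contains $\precsim$ and satisfies $\bigoplus_j\alpha_{g_j}(y_j)\precsim_G\bigoplus_jy_j$ for all finite families $(g_j,y_j)$. It is compatible with direct sums, and it implies Cuntz subequivalence in $A\rtimes_rG$. It also implies the dynamical subequivalence of \cite[Definition~3.5]{GGKNV}.

The following is a consequence of \cite[Theorem~3.1]{Kis} and \cite[Lemma~3.2]{RS}; see the proof of \cite[Proposition~3.9]{GGKNV}.

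\begin{prop}\label{prop:reduction}
Let $\alpha$ be an outer action on a simple, unital, infinite-dimensional C$^*$-algebra $A$. Then $A\rtimes_rG$ is simple. It is purely infinite if and only if $1\precsim b$ in $A\rtimes_rG$ for every nonzero $b\in A_+$.
\end{prop}

\begin{lma}\label{lma:necessary}
Let $\alpha$ be an action on a unital C$^*$-algebra $A$, and let $b\in A_+$. If $1\precsim b$ in $A\rtimes_rG$, then $1\precsim\bigoplus_{g\in F}\alpha_g(b)$ in $A$ for some finite $F\subseteq G$.
\end{lma}

\begin{proof}
Let $u_g$ be the canonical unitaries. There is a finite sum $y=\sum_{g\in F}u_g^*x_g$, with $x_g\in A$, such that $y^*by\geq\frac12$. Applying the conditional expectation onto $A$ gives $\sum_{g\in F}x_g^*\alpha_g(b)x_g\geq\frac12$.
\end{proof}

\subsection{Paradoxical partitions of unity}

Let $X$ be a compact $G$-space. For $R,n\in\N$, write $R\prec n$ if there is a finite family of functions $f_j\in C(X)_+$, elements $g_j\in G$, \emph{colors} $c_j\in\{1,\dots,n\}$ and \emph{rows} $r_j\in\{1,\dots,R\}$ such that
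\begin{equation}\label{eq:system}
f_jf_{j'}=0\ \text{ if $j\neq j'$ and $c_j=c_{j'}$},\qquad\sum_{j:\,r_j=r}g_jf_j=1\ \text{ for every }r.
\end{equation}
The next lemma is a version of Tarski's theorem for the type semigroups studied in \cite{Ker,Ma}. We include a direct proof.

\begin{lma}\label{lma:paradox}
If $X$ has no invariant probability measure, then there is $n\in\N$ such that $R\prec n$ for all $R\in\N$.
\end{lma}

\begin{proof}
There is no nonzero invariant signed measure, so the functions $g\phi-\phi$ span a dense subspace of $C(X,\mathbb R)$. Hence $\sum_i(g_i\phi_i-\phi_i)\geq1$ for some finite family $(\phi_i,g_i)$. By adding constants we may assume that $\phi_i\geq0$. By adjoining one more function, with trivial group element, we may assume that $\sum_i\phi_i$ is constant. After rescaling,
\[\sum_{i=1}^m\phi_i=1\quad\text{and}\quad\sum_{i=1}^mg_i\phi_i\geq\kappa\]
for some $\kappa>1$. The family $(\phi_i\cdot g_i^{-1}\phi_j,\ g_jg_i)_{i,j}$ has the same properties with $\kappa^2$ in place of $\kappa$. So we may assume that $\kappa=4$.

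Put $n=3m$ and $s_i=n(\phi_1+\dots+\phi_i)$, with $s_0=0$. For $c=1,\dots,n$, set
\[\chi_{i,c}=\min\{1,\ (c-s_{i-1})_+,\ (s_i-c)_+\}.\]
For fixed $c$, these functions are pairwise orthogonal. Also $\sum_c\chi_{i,c}\geq n\phi_i-3$, and therefore
\[\sum_{i,c}g_i\chi_{i,c}\geq4n-3m\geq2n+1.\]
For $x\in X$, lay out consecutive intervals of lengths $(g_i\chi_{i,c})(x)$, in a fixed order and starting at $0$. For $r=1,\dots,n+1$, let $\psi_{i,c,r}(x)$ be the length of the intersection of the $(i,c)$-th interval with $[2r-2,2r-1]$. These functions are continuous, $\psi_{i,c,r}\leq g_i\chi_{i,c}$, and $\sum_{i,c}\psi_{i,c,r}=1$. As the intervals have length at most one, $\psi_{i,c,r}\psi_{i,c,r'}=0$ for $r\neq r'$. So the functions $g_i^{-1}\psi_{i,c,r}$, with element $g_i$, color $c$ and row $r$, witness $n+1\prec n$.

The relation $\prec$ is transitive. Indeed, let $(f_j,g_j,c_j,r_j)$ witness $R\prec S$, and let $(f'_l,g'_l,c'_l,r'_l)$ witness $S\prec n$. Then the tuples
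\[\big(f'_l\cdot(g'_l)^{-1}f_j,\ g_jg'_l,\ c'_l,\ r_j\big),\qquad\text{for those $(j,l)$ with }r'_l=c_j,\]
witness $R\prec n$. Finally, $R\prec n$ implies $R+1\prec n+1$, by adjoining the function $1$ with a new color and a new row. The lemma follows by induction on $R$.
\end{proof}

\subsection{Dynamical comparison in the absence of invariant traces}

\begin{lma}\label{lma:key}
Let $\alpha$ be an action on a separable, unital C$^*$-algebra $A$. Let $\Psi\colon C(X)\to A_\bullet\cap A'$ be an equivariant, unital homomorphism, and suppose that $R\prec n$ for $X$. Let $q_1,\dots,q_n\in M_\infty(A)_+$ satisfy $1\precsim q_c^{\oplus m}$ for all $c$. Then there are $a_1,\dots,a_R\in M_\infty(A)_+$ and $t_1,\dots,t_R\in A_+$ such that
\[\bigoplus_{r=1}^Ra_r\precsim_G\bigoplus_{c=1}^nq_c,\qquad t_r\precsim a_r^{\oplus m},\qquad\|t_r-1\|_\bullet<\tfrac12.\]
\end{lma}

\begin{proof}
Choose $N$ with $q_1,\dots,q_n\in M_N(A)$, and columns $x_{c,1},\dots,x_{c,m}\in A^N$ with $\sum_kx_{c,k}^*q_cx_{c,k}=1$. Let $D_c$ be the hereditary subalgebra of $M_N(A)$ generated by $q_c$, and take a family as in \eqref{eq:system}.

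Fix a color $c$. The elements $q_c^{1/2}(\Psi(f_j)\otimes1_N)q_c^{1/2}$ with $c_j=c$ are positive, and they are pairwise orthogonal because $\Psi$ has central range. They lie in the image of $\ell^\infty(\N,D_c)$ in $M_N(A_\bullet)$. Finite orthogonal families of positive elements lift along surjections \cite[Section~10.1]{Lor}, so we can represent them by pairwise orthogonal positive sequences $(y_j^{(l)})_{l}$ in $D_c$. Set
\[a_r^{(l)}=\bigoplus_{j:\,r_j=r}\alpha_{g_j}(y_j^{(l)}),\qquad t_r^{(l)}=\sum_{j:\,r_j=r}\sum_{k=1}^m\alpha_{g_j}\big(x_{c_j,k}^*\,y_j^{(l)}\,x_{c_j,k}\big).\]
By orthogonality, $\bigoplus_{j:\,c_j=c}y_j^{(l)}\precsim q_c$. So the first two conclusions hold for every $l$. By centrality and equivariance of $\Psi$, the class of $(t_r^{(l)})_l$ in $A_\bullet$ is $\sum_{j:\,r_j=r}\Psi(g_jf_j)=1$. Hence the third conclusion holds, for all $r$ at once, for some $l$.
\end{proof}

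The following extends \cite[Theorem~3.14]{GGKNV}. Note that outerness is not assumed.

\begin{thm}\label{thm:comparison}
Let $\alpha\colon G\to\Aut(A)$ be an action on a simple, separable, unital C$^*$-algebra. Assume one of the following:
\begin{enumerate}
\item[(a)] $QT(A)=T(A)\neq\emptyset$, $A$ has $\omega$-comparison, and there is no invariant trace;
\item[(b)] $A$ has the corona factorization property, $G$ is nonamenable, and $\alpha$ is amenable.
\end{enumerate}
Then $A$ is infinite-dimensional, and $1\precsim_Gb$ for every nonzero $b\in A_+$.
\end{thm}

\begin{proof}
In both cases there is no invariant trace, so $A$ is not a matrix algebra. In case~(a), put $X=T(A)$ and $A_\bullet=A^\omega$. In case~(b), choose a compact, metrizable $G$-space $Y$ with no invariant probability measure, and put $X=\Prob(Y)$ and $A_\bullet=A_\omega$. The barycenter of an invariant probability measure on $X$ would be a fixed point, so there is no such measure. Take $n$ from Lemma~\ref{lma:paradox} and $\Psi$ from Proposition~\ref{prop:central}.

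Since $A$ is simple and infinite-dimensional, $\overline{bAb}$ contains a sequence of pairwise orthogonal nonzero positive elements. Applying Glimm's lemma in the hereditary subalgebra of each, we find nonzero $b_1,b_2,\ldots\in A_+$ with
\[b_1^{\oplus n}\oplus\dots\oplus b_N^{\oplus n}\precsim b\quad\text{for all }N.\]
By simplicity, there are $m_k\in\N$ with $1\precsim b_k^{\oplus m_k}$.

\emph{Case (a).} For each $k$, apply Lemma~\ref{lma:key} with $q_1=\dots=q_n=b_k$, $m=m_k$ and $R=4m_k$. Put $z_k=\bigoplus_ra_r$, so that $z_k\precsim_Gb_k^{\oplus n}$. For $\tau\in T(A)$ we have
\[1-d_\tau(t_r)\leq\|1-t_r\|_{2,\tau}^2<\tfrac14.\]
Thus $d_\tau(a_r)\geq\frac3{4m_k}$, and $d_\tau(z_k)\geq3$. By $\omega$-comparison, there is $N$ with $1\precsim z_1\oplus\dots\oplus z_N\precsim_Gb$.

\emph{Case (b).} Apply Lemma~\ref{lma:key} with $q_1=\dots=q_n=b_1$, $m=m_1$ and $R=n+1$. Now the $t_r$ are invertible, so $1\precsim a_r^{\oplus m}$ for all $r$. Put $z_1=a_{n+1}$, and repeat the step with $a_1,\dots,a_n$ in place of $q_1,\dots,q_n$. Continuing in this way, we obtain a sequence $(z_k)$ with
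\[1\precsim z_k^{\oplus m}\quad\text{and}\quad z_1\oplus\dots\oplus z_k\precsim_Gb_1^{\oplus n}\precsim b\]
for all $k$. This sequence is dominating by the corona factorization property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA} and of Theorem~\ref{thmB}(1)]
An invariant trace induces a trace on $A\rtimes_rG$, which is then not purely infinite. The remaining assertions follow from Theorem~\ref{thm:comparison}, Proposition~\ref{prop:reduction} and \cite[Lemma~2.9]{GGKNV}.
\end{proof}

\subsection{Free groups}

By a \emph{topologically free extreme boundary} of $G$ we mean a topologically free action on a nonempty, compact, metrizable space $Y$ without isolated points, in which every proper closed set can be translated into every nonempty open set. The Gromov boundary is an example for free groups of finite rank at least two. The free group of countably infinite rank is a normal subgroup of $F_2$, and it acts in this way on $\partial F_2$. The argument below adapts those of \cite{LS,GGKN}.

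\begin{proof}[Proof of Theorem~\ref{thmB}(2)]
By Proposition~\ref{prop:reduction} and Lemma~\ref{lma:necessary}, it suffices to show that $1\precsim b$ in $A\rtimes_rG$ whenever $b\in A_+$ and $\sum_{g\in F}x_g^*\alpha_g(b)x_g=1$ for some finite $F\subseteq G$ and $x_g\in A$.

Choose $\psi_1,\psi_2,\psi_3\in C(Y,[0,1])$ with proper closed supports $Z_j$ such that the functions $1-\psi_j$ are pairwise orthogonal. Define $\phi_j\in C(\Prob(Y))$ by $\phi_j(\mu)=(\mu(\psi_j)-\frac12)_+$. Every $\mu$ satisfies $\mu(\psi_j)\geq\frac23$ for some $j$, so $\sum_j\phi_j^2\geq\frac1{36}$.

By topological freeness, there is a nonempty open set $O$ whose translates $g^{-1}O$, $g\in F$, are pairwise disjoint. Choose $t_j\in G$ such that the three sets $t_jZ_j$ are disjoint subsets of $O$. A probability measure gives mass greater than $\frac12$ to at most one of the sets $g^{-1}t_jZ_j$. So the functions $g^{-1}t_j\phi_j$, for $g\in F$ and $j=1,2,3$, are pairwise orthogonal.

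Take $\Psi$ from Proposition~\ref{prop:central}(2), and in $(A\rtimes_rG)_\omega$ put
\[y=\sum_{j=1}^3\sum_{g\in F}\Psi(g^{-1}t_j\phi_j)\,u_g^*x_gu_{t_j}.\]
The range of $\Psi$ commutes with $A$, so the cross terms in $y^*by$ vanish and
\[y^*by=\sum_ju_{t_j}^*\Psi(t_j\phi_j^2)\Big(\sum_{g\in F}x_g^*\alpha_g(b)x_g\Big)u_{t_j}=\sum_j\Psi(\phi_j^2)\geq\tfrac1{36}.\]
Hence $y_l^*by_l$ is invertible for some term $y_l$ of a sequence representing $y$.
\end{proof}

\section{A crossed product with a finite projection}\label{sec:example}

This section proves Theorem~\ref{thmC}. From now on $G=F_2$, with free generators $s_1,s_2$ and left invariant word metric $d$. The Cayley tree has edges $\{g,gs\}$ for $s\in\{s_1,s_2\}$.

The algebra will be a twisted crossed product by a locally finite group of lamp configurations. A configuration singles out certain balls in the tree, and each of them carries a parameter in $\SU(2)$, hence a line bundle $L$ over a $2$-sphere. To obtain simplicity, we make these parameters constant inside certain large regions. We surround each such region by enough further balls to keep an Euler class from vanishing. Since $L\oplus L^{-1}$ is trivial, the twisted translations will act on the unital algebra itself.

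\subsection{Balls and boxes}

Let $V=\bigoplus_G(\Z/2)^2$. A \emph{configuration} $v\in V$ assigns to each point of $G$ two bits, called its \emph{mark} and its \emph{switch}. A point is \emph{marked} if its mark is $1$. Write $V_F$ for the subgroup of configurations supported in $F\subseteq G$. Let $H=V\rtimes G$, with product
\[(v,g)(v',g')=(v+gv',gg').\]
This group is generated by $V_{\{e\}}$, $s_1$ and $s_2$. Right multiplication of $(v,g)$ by an element of $V_{\{e\}}$ alters $v$ only at $g$. Let $\sigma\in V_{\{e\}}$ be the element that flips the switch and keeps the mark.

For $k\geq0$ and $c\in G$, put
\[B_k(c)=\{g:d(g,c)<4^k\},\qquad S_k(c)=\{g:d(g,c)=4^k\}.\]
We call $B=B_k(c)$ the \emph{ball} of \emph{level} $k$ with center $c$, and we call $S_k(c)$ its \emph{sphere}. Put $\overline B=B\cup S_k(c)$ and $B^+=B_{k+1}(c)$. The ball $B$ is \emph{active} for $v$ if the set of marked points in $B^+\setminus B$ is exactly $S_k(c)$. Each configuration has only finitely many active balls.

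\begin{lma}\label{lma:nested}
Let $B=B_k(c)$ and $B'=B_{k'}(c')$ be distinct active balls for $v$, with $k\leq k'$ and $\overline B\cap\overline{B'}\neq\emptyset$. Then $k<k'$ and $B^+\subseteq B'$.
\end{lma}

\begin{proof}
Put $r=4^k$, $r'=4^{k'}$ and $\delta=d(c,c')\leq r+r'$. The sphere of $B$ contains a point at distance $\delta+r\leq3r'$ from $c'$. This point is marked and $B'$ is active, so $\delta+r\leq r'$.

Suppose that $\delta+r=r'$. Then $\delta\geq1$, as $B\neq B'$. From $c$, take one step towards $c'$ and then $r+1$ steps away from both $c$ and $c'$. We arrive at a point of $S_{k'}(c')$ at distance $r+2<4r$ from $c$. It is marked, which is impossible since $B$ is active.

Thus $r'-\delta>r$. The sphere of $B'$ contains a point at distance $r'-\delta$ from $c$, and this point is marked. So $r'-\delta\geq4r$, which gives the claim.
\end{proof}

In particular, the active balls containing a given point form a chain with distinct levels. Say that an edge \emph{crosses} a ball if exactly one of its endpoints lies in the ball. By the lemma, an edge crosses at most one active ball.

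Set $k_0=0$, and define recursively
\[N_n=|B_{k_n}(e)|\cdot4^{|B_{k_n}(e)|},\qquad k_{n+1}=k_n+N_n.\]
We say that $v$ has a \emph{box of type $n$ at $c$} if, on $B_{k_{n+1}}(c)\setminus B_{k_n}(c)$, all switches are $0$ and the marked points are exactly those of the spheres $S_k(c)$ with $k_n\leq k<k_{n+1}$. The $N_n$ balls $B_k(c)$ with $k_n\leq k<k_{n+1}$ are then active. We call them the \emph{walls} of the box, and we call the smallest one its \emph{core}. An active ball is \emph{frozen} if it is properly contained in a core.

Let $I=\{0,1,2,\dots\}\times G\times V$ and $P=\SU(2)^I$. Fix a sequence $(\pi_n)_{n\geq1}$ in $P$ all of whose tails are dense. To an active ball $B=B_k(c)$ for $v$ we attach three objects.
\begin{itemize}
\item The \emph{index} $i(B,v)=(k,c,u)\in I$, where $u$ is obtained from $v$ by setting to zero both bits on $B$ and the switches on $S_k(c)$. We call $k$ the level of this index.
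\item The \emph{parity} $\epsilon(B,v)\in\{0,1\}$, which is the sum modulo $2$ of the switches on $S_k(c)$.
\item A continuous function $w(B,v)\colon P\to\SU(2)$. If $B$ is not frozen, this is the coordinate $p\mapsto p(i(B,v))$. If $B$ is frozen, let $C=B_{k_n}(c')$ be the smallest core properly containing it, and let $v_C$ be $v$ on $C$ and zero elsewhere. Then $w(B,v)$ is the constant function with value $\pi_n\big(i(c'^{-1}B,\,c'^{-1}v_C)\big)$.
\end{itemize}
The last expression makes sense because $B^+\subseteq C$. Whether a ball is a core depends only on the configuration outside it. Together with Lemma~\ref{lma:nested}, this shows:
\begin{equation}\label{eq:local}
\parbox{0.82\textwidth}{Altering $v$ on $B$, or altering switches on the sphere of $B$, does not affect whether $B$ is active or frozen, nor does it change $i(B,v)$ or $w(B,v)$.}
\end{equation}

The torus $\T^I$ acts on $P$, with the $i$-th circle multiplying the $i$-th coordinate on the right by $\mathrm{diag}(z,\overline z)$. Let $\Z[I]$ be its character group, with basis $(e_i)_{i\in I}$. A function $f\in C(P)$ has \emph{weight} $\chi\in\Z[I]$ if $f(pz)=\chi(z)f(p)$ for all $p$ and $z$. We number rows and columns by $0$ and $1$. Then the entries of column $\epsilon$ of the $i$-th coordinate have weight $(-1)^\epsilon e_i$. Define $\lambda\colon H\to\Z[I]$ by
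\[\lambda(v,g)=\sum_B(-1)^{\epsilon(B,v)}e_{i(B,v)},\]
where the sum is over the active balls for $v$ that contain $g$ and are not frozen. By \eqref{eq:local}, we have $\lambda(h\gamma)=\lambda(h)$ for all $h\in H$ and $\gamma\in V_{\{e\}}$.

\subsection{A minimal algebra of functions}

We define three families of \emph{basic functions} in $\ell^\infty(H,C(P))$. Let $h=(v,g)\in H$.

\smallskip
(i) For each $\varsigma\in(\Z/2)^2$, take the indicator function of $\{h:v(g)=\varsigma\}$.

\smallskip
(ii) For $s\in\{s_1,s_2\}$, define $f_s=(f_{s,1},f_{s,2},f_{s,3})$ as follows. If $\{g,gs\}$ crosses no active ball, put $f_s(h)=(1,0,0)$. Otherwise it crosses a unique active ball $B$. Write $w=w(B,v)$ and $\epsilon=\epsilon(B,v)$, and let $\beta$ be the switch of $v$ at the endpoint outside $B$. Put
\[f_s(h)=\begin{cases}(w_{\beta,\epsilon},\ w_{1-\beta,\epsilon},\ 0)&\text{if }gs\in B,\\(\overline{w_{\beta,\epsilon}},\ 0,\ \overline{w_{1-\beta,\epsilon}})&\text{if }g\in B.\end{cases}\]
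In all cases, $\sum_j|f_{s,j}|^2=1$, and $f_{s,j}(h)$ has weight $\lambda(hs)-\lambda(h)$.

\smallskip
(iii) Let $m\geq1$. For $c\in G$, let $\nu(g,c)\in\Prob(G)$ be the average of the point masses at the first $m$ points of the path that runs along the geodesic from $g$ to $c$ and then stays at $c$. If $g$ and $g'$ are adjacent, then $\|\nu(g,c)-\nu(g',c)\|_1\leq2/m$.

List the active balls of level at least $m$ that contain $g$, in increasing order. Append two copies of $G$, regarded as a ball with center $e$. Let $B$ and $B'$ be the first two entries of the list, with centers $c$ and $c'$. Put $\theta=\min\{1,d(g,G\setminus B)/m\}$, which is $1$ if $B=G$, and
\[\mu_m(h)=\theta\,\nu(g,c)+(1-\theta)\,\nu(g,c').\]
For $t\in G$, the basic function $\xi_m(t)$ is given by $\xi_m(t)(h)=\mu_m(h)(gt)^{1/2}$. It does not depend on $p\in P$, and it is zero if $d(t,e)\geq m$. Moreover, $\sum_t\xi_m(t)^2=1$.

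\begin{lma}\label{lma:reiter}
For every $x\in H$, we have $\lim_{m\to\infty}\sup_{h\in H}\|\mu_m(hx)-\mu_m(h)\|_1=0$.
\end{lma}

\begin{proof}
It is enough to treat generators. For $x\in V_{\{e\}}$, we have $\mu_m(hx)=\mu_m(h)$ by \eqref{eq:local}. Let $g$ and $g'$ be adjacent. We show that $\|\mu_m(v,g)-\mu_m(v,g')\|_1\leq4/m$.

If $\{g,g'\}$ crosses no active ball of level at least $m$, then the two lists coincide and the values of $\theta$ differ by at most $1/m$. This gives the estimate. Otherwise, say that $g$ lies inside the ball that is crossed. By Lemma~\ref{lma:nested}, this ball is the first entry $B$ of the list for $g$, so $\theta=1/m$. The list for $g'$ begins with $B'$, and $d(g',G\setminus B')\geq3\cdot4^m\geq m$ because $B^+\subseteq B'$. Hence $\mu_m(v,g')=\nu(g',c')$, and the estimate follows again.
\end{proof}

Let $D\subseteq\ell^\infty(H,C(P))$ be the C$^*$-algebra generated by the right translates of the basic functions. It is separable, unital and commutative.

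\begin{lma}\label{lma:minimal}
For every nonzero $f\in D_+$, there is a finite set $F\subseteq G$ such that $\sum_{\gamma\in V_F}f(\,\cdot\,\gamma)$ is invertible.
\end{lma}

\begin{proof}
Let $n\geq1$ and $C=B_{k_n}(e)$. Let $v$ be supported in $B_{k_n-1}(e)$. An \emph{$n$-enclosure} of $v$ is a configuration $\hat v$ that agrees with $v$ on $C$ and has a box of type $n$ at $e$. We claim that
\begin{equation}\label{eq:enclosure}
f(c\hat v,cg)(p)=f(v,g)(\pi_n)\qquad\big(c\in G,\ g\in B_{k_n-1}(e),\ p\in P\big)
\end{equation}
for every basic function $f$, except possibly the $\xi_m(t)$ with $m>k_n$. This is clear for family~(i).

If $B$ is active for $v$, then its sphere lies in $B_{k_n-1}(e)$. Hence $B^+\subseteq C$, and $B$ is active for $\hat v$. Conversely, let $B$ be active for $\hat v$, with $\overline B\cap C\neq\emptyset$. By Lemma~\ref{lma:nested}, either $B\supseteq C$, or $B^+\subseteq C$ and $B$ is active for $v$. So the active balls for $v$ are exactly the active balls for $\hat v$ that are properly contained in $C$. Applying this to the largest wall of a box shows that the boxes of $v$ are exactly the boxes of $\hat v$ whose cores are properly contained in $C$. Here we use that all walls of such a box have level less than $k_n$.

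Let $B$ be active for $v$. If $B$ is frozen for $v$, then the smallest core properly containing it is the same for $v$ and $\hat v$, and so $w(B,\hat v)=w(B,v)$. If not, then this core is $C$ for $\hat v$, and $w(B,\hat v)$ is constant with value $\pi_n(i(B,v))$. Either way, $w(B,\hat v)$ is constant with value $w(B,v)(\pi_n)$. Frozen values are unchanged when the ball and the configuration are both translated by $c$. This proves \eqref{eq:enclosure} for family~(ii).

For family~(iii), the list for $(\hat v,g)$ consists of the active balls in the list for $(v,g)$, followed by $C$ and then by larger sets. The ball $C$ has center $e$, and $d(g,G\setminus C)\geq m$. So $C$ plays the role that $G$ played for $v$, and $\mu_m(c\hat v,cg)=c\,\mu_m(v,g)$. This proves the claim.

Now let $f\in D_+$ have norm one. Choose a $^*$-polynomial $f'$ in right translates of basic functions with $\|f-f'\|<\frac14$. Choose $(v_0,g_0)\in H$ and $p_0\in P$ with $|f'(v_0,g_0)(p_0)|>\frac34$. If $\gamma\in V$ is fixed and $n$ is large, then adding $g_0\gamma$ turns $n$-enclosures of $v_0$ into $n$-enclosures of $v_0+g_0\gamma$. Hence \eqref{eq:enclosure} holds for $f'$ at $(v_0,g_0)$ for all large $n$. Among these $n$, pick one with $|f'(v_0,g_0)(\pi_n)|>\frac34$. Then $f(c\hat v_0,cg_0)\geq\frac12$ for all $c\in G$ and all $n$-enclosures $\hat v_0$ of $v_0$.

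Put $F=g_0^{-1}B_{k_{n+1}}(e)$. Given $(v,g)\in H$, set $c=gg_0^{-1}$. By altering $v$ on $gF=B_{k_{n+1}}(c)$, we can give it the form $c\hat v_0$. In other words, there is $\gamma\in V_F$ with $(v,g)\gamma=(c\hat v_0,cg_0)$. Thus $\sum_{\gamma\in V_F}f(\,\cdot\,\gamma)\geq\frac12$.
\end{proof}

\subsection{The algebra and the action}

We work with adjointable operators on the Hilbert module $\ell^2(H,C(P))$, viewed as $H\times H$ matrices over $C(P)$. The algebra $D$ acts diagonally. For $x\in H$, let $\rho_x$ be the unitary given by $(\rho_x\eta)(h)=\eta(hx)$. A \emph{monomial of degree $x$} is an operator $f\rho_x$ with $f\in D$ such that
\[f(h)\text{ has weight }\lambda(hx)-\lambda(h)\text{ for all }h\in H.\]
Note that $f(h)$ is the $(h,hx)$ entry of $f\rho_x$. Products and adjoints of monomials are monomials. We define
\[A=\overline{\mathrm{span}}\{\text{monomials with degree in }V\}.\]

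The operators $\rho_\gamma$ for $\gamma\in V_{\{e\}}$ are monomials, and so are the $f_{s,j}\rho_s$. By taking products and adjoints, we see that
\begin{equation}\label{eq:saturated}
\text{for each $x\in H$ there are monomials $f_1\rho_x,\dots,f_N\rho_x$ with }\textstyle\sum_j|f_j|^2=1.
\end{equation}

For $s\in\{s_1,s_2\}$, put
\[U_s=f_{s,1}\rho_s+\rho_\sigma f_{s,2}\rho_s+f_{s,3}\rho_s\rho_\sigma.\]
We check that $U_s$ is unitary. It maps the coordinates in $V\times\{gs\}$ to those in $V\times\{g\}$, and it does so blockwise. If $\{g,gs\}$ crosses no active ball for $v$, then $v$ gives the $1\times1$ block $1$. Otherwise, let $B$ be the ball that is crossed, and pair $v$ with the configuration $v'$ obtained by flipping the switch at the endpoint outside $B$. By \eqref{eq:local}, $w(B,v')=w(B,v)$, while both $\beta$ and $\epsilon$ are flipped. So the $2\times2$ block of the pair is $w(B,v)$ or its adjoint, up to the order of rows and columns.

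Extend $s\mapsto U_s$ to a unitary representation $U$ of the free group $G$. Each $U_g$ is a finite sum of monomials with degrees in $Vg$. As $V$ is normal in $H$, the formula $\alpha_g=\mathrm{Ad}(U_g)$ defines an action of $G$ on $A$.

\begin{prop}\label{prop:structure}
The algebra $A$ is a simple, separable, unital inductive limit of subhomogeneous C$^*$-algebras, and $\alpha$ is amenable.
\end{prop}

\begin{proof}
For a finite set $F\subseteq G$, the monomials with degree in $V_F$ span a unital C$^*$-algebra $A_F$. It embeds into $D\rtimes V_F$, and so it is separable and subhomogeneous. The union of the $A_F$ is dense in $A$.

Let $E\colon A\to A\cap D$ be the compression to the diagonal, which is a faithful conditional expectation. For $u\in V_F$, let $p_u\in A\cap D$ be the indicator function of the set of those $(v,g)$ for which $g^{-1}v$ agrees with $u$ on $F$. Then $E(a)=\sum_up_uap_u$ for $a\in A_F$. It follows that $E(a)$ lies in the closed ideal generated by $a$, for every $a\in A$. So a nonzero closed ideal $J$ contains a nonzero positive $f\in A\cap D$. For $\gamma\in V$, \eqref{eq:saturated} gives
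\[f(\,\cdot\,\gamma)=\sum_j(f_j\rho_\gamma)f(f_j\rho_\gamma)^*\in J.\]
By Lemma~\ref{lma:minimal}, $J$ contains an invertible element. Hence $A$ is simple.

The functions $\xi_m(t)$ have weight zero, so $\xi_m\in C_c(G,A)$, and $\langle\xi_m,\xi_m\rangle=1$. Let $y=f\rho_x$ be a monomial with $x\in Vg$. For $h=(v,g')$, the $(h,hx)$ entry of $\xi_m(t)y-y\xi_m(g^{-1}t)$ is
\[f(h)\big(\mu_m(h)(g't)^{1/2}-\mu_m(hx)(g't)^{1/2}\big),\]
and all other entries vanish. Therefore, in the norm of $\ell^2$-columns,
\[\big\|\big(\xi_m(t)y-y\xi_m(g^{-1}t)\big)_{t\in G}\big\|^2\leq\|f\|^2\sup_h\|\mu_m(h)-\mu_m(hx)\|_1,\]
which tends to $0$ by Lemma~\ref{lma:reiter}. For $g=e$, this shows that $\|\xi_ma-a\xi_m\|\to0$ for all $a\in A$. Summing over the monomials of $U_g$ and multiplying on the right by $U_g^*$ shows that $\|\xi_m-\widetilde\alpha_g(\xi_m)\|\to0$. So \eqref{eq:qap} holds.
\end{proof}

\subsection{The obstruction}

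Let $Q$ be the set of those $(v,g)\in H$ for which $v$ has a box of type $0$ at $g$. Its indicator function $q$ is a polynomial in translates of the basic functions~(i). So $q$ is a nonzero projection in $A$.

\begin{lma}\label{lma:euler}
Let $K\subseteq Q$ be finite, and for $h\in K$ let $\phi_h\in C(P)$ have weight $-\lambda(h)$. Then the functions $\phi_h$ have a common zero.
\end{lma}

\begin{proof}
Let $h=(v,g)\in Q$. The point $g$ lies in at least one core, namely $\{g\}$. Let $C=B_{k_n}(c)$ be the largest core containing $g$. We call $L=(n,c,v|_{G\setminus C})$ the \emph{label} of $h$, and $n$ its \emph{type}. Since $h$ is determined by its label, by $v|_C$ and by $g\in C$, at most $N_n$ elements of $Q$ have label $L$.

By the maximality of $C$, an active ball containing $g$ is frozen if and only if it is properly contained in $C$. The remaining active balls containing $g$ are the $N_n$ walls of the box, which have parity $0$, and possibly some balls of level at least $k_{n+1}$. The set $J_L\subseteq I$ of indices of the walls depends only on $L$. Each of its elements determines $L$: the level gives $n$, and the index records $c$ and the configuration outside the wall, while between the wall and the core the configuration is prescribed. So the sets $J_L$ are pairwise disjoint, $|J_L|=N_n$, and
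\begin{equation}\label{eq:triangular}
\lambda(h)=\sum_{i\in J_L}e_i+\big(\text{terms whose indices have level at least }k_{n+1}\big).
\end{equation}

Let $I_0\subseteq I$ be a finite set containing the supports of the $\lambda(h)$ for $h\in K$, and fix all coordinates outside $I_0$. Then $\phi_h$ becomes a section of a complex line bundle over $(\SU(2)/\T)^{I_0}=(S^2)^{I_0}$. The cohomology ring of this space is $\Z[x_i:i\in I_0]/(x_i^2)$. For a suitable choice of the generators $x_i$, the line bundle has first Chern class $\sum_i\lambda(h)_ix_i$. If the $\phi_h$ had no common zero, then the Euler class
\[\prod_{h\in K}\sum_{i\in I_0}\lambda(h)_ix_i\]
of the direct sum of these bundles would vanish.

Suppose that the label $L$ occurs $m_L$ times in $K$, and choose $J'_L\subseteq J_L$ with $|J'_L|=m_L$. Give the variables $x_i$ with $i\in J'_L$ the type of $L$. We compute the coefficient of $\prod_L\prod_{i\in J'_L}x_i$ in the Euler class. By \eqref{eq:triangular}, a factor with label $L$ can only contribute a variable from $J'_L$ or a variable of strictly larger type. The types of the factors and the types of the variables have the same sum, so the second possibility never occurs. The coefficient is therefore $\prod_Lm_L!$, which is not zero.
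\end{proof}

\begin{prop}\label{prop:obstruction}
There is no finite set $F\subseteq G$ with $1\precsim\bigoplus_{g\in F}\alpha_g(q)$ in $A$.
\end{prop}

\begin{proof}
Otherwise there are finite sums $x_g$ of monomials with degrees in $V$ such that $\sum_{g\in F}x_g^*\alpha_g(q)x_g\geq\frac12$. Put $y_g=qU_g^*x_g$, so that $\sum_gy_g^*y_g\geq\frac12$. Each $y_g$ is a finite sum of monomials with degrees in $Vg^{-1}$.

Consider the column of $y_g$ at the identity $h_0=(0,e)$ of $H$. It has finitely many nonzero entries $y_g(h,h_0)$, all in rows $h\in Q\cap(V\times\{g\})$. In particular, different elements $g\in F$ use different rows. Since $\lambda(h_0)=0$, the entry in row $h$ has weight $-\lambda(h)$. Finally, $\sum_{g,h}|y_g(h,h_0)|^2\geq\frac12$ everywhere on $P$. This contradicts Lemma~\ref{lma:euler}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Proposition~\ref{prop:structure}, $A$ has the stated form and $\alpha$ is amenable. In particular, $A$ is nuclear, has a faithful trace, and is stably finite. By Proposition~\ref{prop:obstruction}, condition \eqref{star} fails.

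Since $A$ is simple, $1\precsim q^{\oplus m}$ for some $m$. If $\alpha_g$ were inner for some $g\neq e$, then we would have $1\precsim\bigoplus_{j=1}^m\alpha_{g^j}(q)$. The elements $g^j$ are distinct, so this contradicts Proposition~\ref{prop:obstruction}. Hence $\alpha$ is outer.

The crossed product is simple by \cite[Theorem~3.1]{Kis} and nuclear by \cite[Theorem~4.5]{AD}. It has no tracial state, by \cite[Lemma~2.9]{GGKNV}. By Lemma~\ref{lma:necessary} and Proposition~\ref{prop:obstruction}, we have $1\not\precsim q$ in $A\rtimes_rG$. An infinite projection in a simple, unital C$^*$-algebra is properly infinite and full, and so it dominates the unit. Therefore $q$ is finite in $A\rtimes_rG$.
\end{proof}

\end{document}
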